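# Exact condensate scars and exponentially long-lived edge-mode scars in the density-difference-dependent Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

Faugno, Katsura and Ozawa found numerical signatures of two kinds of quantum many-body scars in a boson chain with density-difference-dependent hopping. One fades as the chain grows, and the other was simulated for up to ten bosons. We prove that this chain is scarred in the thermodynamic limit. On commensurate rings, it has towers of exact condensate eigenstates that violate eigenstate thermalization at every density and give perfect revivals. On the half-filled open chain, for every hopping and nonzero complex coupling, we construct edge-mode scars for all large even particle numbers $N$. They have zero half-chain entanglement, energy uncertainty at most $e^{-N/50}$ in units of the coupling, and revivals that last exponentially long. To show that both families are nonthermal, we prove that every finite energy density corresponds to infinite temperature.

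## I. Introduction

The eigenstate thermalization hypothesis (ETH) asserts that individual eigenstates of a chaotic system reproduce microcanonical averages [1]. Quantum many-body scars (QMBS) are rare eigenstates that do not, and they can produce revivals from simple initial states [2,3]. Small systems can mimic this behavior, so results valid at arbitrary size are especially useful. These come in two forms: exact scar towers [3,4], and asymptotic scars, whose energy variance vanishes with system size, typically as a power law [5].

For bosons, exact towers are known in models with a restricted site occupation [6] and in doubled systems [7]. Correlated hopping offers another route to scarring [8]. Faugno, Katsura and Ozawa [9] studied a chain whose hopping depends on the density difference across each bond. They found random-matrix level statistics and two anomalous families. The first, a charge density wave at imaginary coupling, loses its fidelity as the chain grows, and they conclude that it is not a true QMBS. The second, at real coupling, has half of the bosons bound to each edge. It is supported by simulations with $N\le10$ and by a truncated Fock-space model with no error estimate.

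The mean-field limit of this chain has plane waves and solitons [10,11]. For the Bose–Hubbard model, few-particle edge states are understood perturbatively [12], and asymptotic localization has been proved at high density [13]. We know of no proof that the chain of Ref. [9] has scars at large size.

Here we give such a proof, with no occupation cutoff and no change to the Hamiltonian. Section II determines the thermal behavior. Section III gives exact scars, and Sec. IV establishes edge-mode scars and studies their stability.

## II. The Density-Difference-Dependent Hamiltonian

For $N$ bosons on $L$ sites, the Hamiltonian is

$$
H=\sum_j h_j,\qquad h_j=a_{j+1}^\dagger\big[-J+\gamma(n_{j+1}-n_j)\big]a_j+\text{H.c.} \tag{1}
$$

We measure energy in units of $|\gamma|\neq0$, so that $\gamma=e^{i\theta}$ and $J$ is any fixed real number. Implied constants may depend on $J$. We write $H=T+V$, where $T$ is the bare hopping and $V=\sum_jv_j$, with

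$$
v_j=\gamma\big(a_{j+1}^{\dagger2}a_{j+1}a_j-a_{j+1}^\dagger a_j^\dagger a_j^2\big)+\text{H.c.} \tag{2}
$$

The matrix elements on a bond are

$$
\langle p,q+1|h_j|p+1,q\rangle=\sqrt{(p+1)(q+1)}\,[-J+\gamma(q-p)]. \tag{3}
$$

On an open chain, the chiral operator $\Gamma=(-1)^{\sum_j jn_j}$ anticommutes with $H$. Reflection sends $\gamma$ to $-\gamma^*$.

A bond holding $m$ bosons is a spin $m/2$, with $S^+=\gamma a_{j+1}^\dagger a_j$ and $S^z=(n_{j+1}-n_j)/2$. In these variables $v_j$ is the two-axis twisting Hamiltonian [14],

$$
v_j=2\{S^x,S^z\}=2(S_u^2-S_w^2),\qquad S_{u,w}=(S^x\pm S^z)/\sqrt2 .
$$

Hence $\pm v_j\le(n_j+n_{j+1})^2/2$. Let $H_\Lambda$ be the sum of the bonds inside a set of sites $\Lambda$. If the bond, or respectively $\Lambda$, holds $m$ bosons, then

$$
\|h_j\|\le\tfrac12m^2+|J|m,\qquad \|H_\Lambda\|\le m^2+2|J|m. \tag{4}
$$

Let $\chi_M^\pm$ be the state of $M$ bosons in the two-site orbital $(\cos\frac\pi8,\mp\gamma\sin\frac\pi8)$. It is fully polarized along the $u$ axis for the upper sign and along the $w$ axis for the lower sign. The transverse component has fourth moment at most $3M^2/16$, so $\|(v_j\mp M^2/2)\chi_M^\pm\|\le M$. When the neighboring sites are empty, Eq. (3) then gives

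$$
\big\|(h_{j-1}+h_j+h_{j+1}\mp\tfrac12M^2)\chi_M^\pm\big\|=O(M^{3/2}). \tag{5}
$$

To identify scars, we need to know what typical eigenstates do. We use the fraction of empty sites,

$$
f=\frac1L\sum_j|0\rangle\langle0|_j .
$$

**Theorem 1.** *Let $N/L\to\nu>0$ and $E=O(L)$, with either boundary condition, and let $D=\binom{N+L-1}{N}$. The energy shell $[E-L^{4/5},E+L^{4/5}]$ contains $De^{-O(\sqrt L)}$ eigenstates. For each $\varepsilon>0$ and any orthonormal eigenbasis, all but an exponentially small fraction of them satisfy*

$$
\Big|\langle f\rangle-\frac1{1+\nu}\Big|\le\varepsilon . \tag{6}
$$

The proof is in Appendix A. By Eq. (5), $O(\sqrt L)$ bosons can absorb any extensive energy of either sign, leaving the others at infinite temperature. A similar mechanism operates at high energy in the discrete nonlinear Schrödinger equation [15].

## III. Exact Condensate Scar

Take a ring with $L\ge3$ and a momentum $k\in2\pi\mathbb Z/L$. Put $b_j=e^{-ikj}a_j$ and

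$$
|N,k\rangle=\frac{1}{\sqrt{N!\,L^N}}\Big(\sum_jb_j^\dagger\Big)^N|0\rangle .
$$

**Theorem 2.** *For every $N$,*

$$
\big\|(H+2JN\cos k)|N,k\rangle\big\|^2=\frac{12N(N-1)}{L}\sin^2(\theta-k). \tag{7}
$$

*In particular, if $k=\theta$ or $k=\theta+\pi$ is an allowed momentum, the states $|N,k\rangle$ form an exact tower with energies $-2JN\cos k$.*

*Proof.* The state is an eigenstate of $T$ with the stated energy, so we need only compute the action of $V$, for $N\ge2$. In terms of $b_j$, Eq. (2) keeps its form with $\gamma$ replaced by $g=e^{i(\theta-k)}$. Since $b_j|N,k\rangle=\sqrt{N/L}\,|N-1,k\rangle$ for every $j$,

$$
v_j|N,k\rangle=\frac{\sqrt{N(N-1)}}{L}\Big[g\,b_{j+1}^{\dagger2}-g^*b_j^{\dagger2}-(g-g^*)b_j^\dagger b_{j+1}^\dagger\Big]|N-2,k\rangle .
$$

Summing around the ring gives

$$
V|N,k\rangle=i\sin(\theta-k)\frac{\sqrt{N(N-1)}}{L}\sum_j(b_{j+1}^\dagger-b_j^\dagger)^2|N-2,k\rangle .
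$$

The differences $b_{j+1}^\dagger-b_j^\dagger$ create only modes orthogonal to the condensate. We may therefore evaluate the norm of the sum on the vacuum. There it equals $2\sum_j(b_j^{\dagger2}-b_j^\dagger b_{j+1}^\dagger)|0\rangle$, with squared norm $4(2L+L)=12L$. ∎

These momenta already appear in the Bogoliubov analysis of Ref. [10], where the pairing terms vanish at $\tan k=\operatorname{Im}\gamma/\operatorname{Re}\gamma$. Theorem 2 shows that the condensate is then an eigenstate of the full quantum Hamiltonian. The cancellation takes place between different bonds, as it does for certain spin scars [16].

Exact towers exist for every $L\ge3$ when $\gamma$ is real, and for $L$ divisible by four when $\gamma$ is imaginary. Their fraction of empty sites is

$$
\langle f\rangle=(1-1/L)^N\longrightarrow e^{-\nu}<\frac1{1+\nu}.
$$

Comparison with Theorem 1 proves that they violate the ETH at every density and every coupling strength. The half-chain Schmidt weights are $2^{-N}\binom Nm$, so the entanglement entropy is $\frac12\ln(\pi eN/2)+o(1)$.

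For real $\gamma$ and $J\ne0$, the scars have nonzero energy. For imaginary $\gamma$, they lie in the degenerate zero-energy space, where numerical diagonalization need not single them out. For an arbitrary phase $\theta$, the nearest allowed momentum gives an asymptotic scar with variance at most $12\pi^2N^2/L^3$.

Each exact tower also gives perfect revivals. The product state $|\alpha\rangle\propto\exp(\alpha\sum_jb_j^\dagger)|0\rangle$ evolves into $|\alpha e^{2iJt\cos k}\rangle$, so its fidelity is

$$
\exp\big[-4L|\alpha|^2\sin^2(Jt\cos k)\big].
$$

At fixed $N$, with real $\gamma$ and even $L$, the equal superposition of $|N,0\rangle$ and $|N,\pi\rangle$ has fidelity $\cos^2(2JNt)$.

## IV. Many-Body Edge Mode Scar

We turn to the open chain. In this section, the threshold implied by "large" never depends on $L$.

**Theorem 3.** *Let $N=2M$ be large and $L\ge N/10+3$. There are four orthonormal states $\Psi_{ss'}$, with $s,s'=\pm$, and energies $\omega_1,\omega_2\ge0.499M^2$ such that*

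$$
\|(H-s\omega_1-s'\omega_2)\Psi_{ss'}\|\le e^{-N/50}. \tag{8}
$$

*They have the following properties.*

1. *Each state has zero half-chain entanglement, at least $3M/5$ bosons on each end site, and $\langle f\rangle=1-O(\ln N/L)$.*
2. *The energies satisfy $|\omega_1-\omega_2|\le2|J|N$, with $\omega_1=\omega_2$ for imaginary $\gamma$.*
3. *The state $\Psi_0=\frac12\sum_{s,s'}\Psi_{ss'}$ also has zero half-chain entanglement, and for all $t$,*

$$
\big|\langle\Psi_0|e^{-iHt}|\Psi_0\rangle-\cos\omega_1t\,\cos\omega_2t\big|\le|t|\,e^{-N/50}. \tag{9}
$$

At half filling, $\Psi_{+-}$ and $\Psi_{-+}$ lie at energies covered by Theorem 1. Almost all eigenstates there have $\langle f\rangle\to2/3$, whereas these states have $\langle f\rangle\to1$. They are thus asymptotic scars with exponentially small variance. Equation (9) is the large-$N$ counterpart of the beating seen for six bosons in Ref. [9].

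The construction rests on an energy barrier in the occupation of a single site. We impose a wall inside the barrier and then bound the effect of removing it. This strategy comes from semiclassical tunneling theory [17]. Here we need estimates that remain valid when the number of sites grows with the number of bosons.

Consider $M$ bosons on an interval $\Lambda$, and label one of its sites $0$. Let $z$ be its number of neighbors in $\Lambda$, so that $z=1$ at an edge and $z=2$ in the bulk. Let $P$ project onto $n_0\ge n_*=\lceil3M/5\rceil$, and define

$$
\hat H=PH_\Lambda P,\qquad g_z(x)=(1-x)^2+0.834\,z\,x^2 .
$$

**Lemma 1.** *Fix $3/5<x<1$ and $\epsilon>g_z(x)$. Let $\Pi$ project onto the eigenvectors of $\hat H$ with $|E|\ge\epsilon M^2$. For large $M$ and any length of $\Lambda$,*

$$
\|(H_\Lambda-\hat H)\Pi\|\le M^2(2/3)^{(x-3/5)M}. \tag{10}
$$

This is proved in Appendix B. To combine two edges, we must also confine the bosons in space. Let $\Lambda$ now consist of the sites within distance $\ell=\lfloor M/10\rfloor$ of site $0$, so that $|\Lambda|=z\ell+1$. We call this set a cell.

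Let $\Phi^+$ be a normalized eigenvector of $\hat H$ with the largest eigenvalue $\omega$. Since $\Gamma$ commutes with $P$, the state $\Phi^-=\Gamma\Phi^+$ has eigenvalue $-\omega$. We call $\Phi^\pm$ droplets.

**Lemma 2.** *For large $M$, we have $\omega\ge0.499M^2$ if $z=1$ and $\omega\ge0.79M^2$ if $z=2$. If $K_r$ counts the bosons at distance at least $r$ on a given side of site $0$, then*

$$
\|K_r\Phi^\pm\|\le M(3/5)^r,\qquad1\le r\le\ell . \tag{11}
$$

The proof, in Appendix C, uses an exact sum rule to show that each boson is bound with an energy of order $M$.

We now embed a droplet in the full chain, leaving the sites next to its cell empty. There are two errors in the eigenvalue equation.

The first comes from removing the wall. For $z=1$, Lemma 1 applies with $x=0.7$, because $g_1(0.7)<0.4987$. For $z=2$, it applies with $x=0.62$, because $g_2(0.62)<0.786$. The resulting errors are at most $M^2(2/3)^{M/10}$ and $M^2(2/3)^{M/50}$, respectively.

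The second comes from the bonds leaving the cell. Such a bond holds $K_\ell\le2M/5$ bosons. By Eqs. (4) and (11), it contributes at most $(M/5+|J|)\|K_\ell\Phi^\pm\|\le M^2(3/5)^\ell$.

Passing to a normalized superposition of $\Phi^+$ and $\Phi^-$ costs at most a factor $\sqrt2$. Since $\ln(3/2)>2/5$, the total error for large $M$ is at most

$$
\delta=\tfrac12e^{-M/25}\quad(z=1),\qquad \delta=\tfrac12e^{-M/125}\quad(z=2).
$$

Now take several cells, separated by at least one empty site. Define an isometry $W$ by $W|s_1,s_2,\dots\rangle=\bigotimes_i\Phi_i^{s_i}$, with the vacuum outside the cells. Bonds between empty sites give zero, and every other bond has been counted above. With $\sigma_i^z$ the Pauli matrix measuring $s_i$, we obtain

$$
\Big\|HW-W\sum_i\omega_i\sigma_i^z\Big\|\le\sum_i\delta_i . \tag{12}
$$

*Proof of Theorem 3.* Place a droplet of $M$ bosons at each end, and put $\Psi_{ss'}=W|s,s'\rangle$. The condition on $L$ keeps the cells separated and in different halves of the chain. Equation (12) gives Eq. (8), and Duhamel's formula then gives Eq. (9).

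By Eq. (11), the mean number of occupied sites in a cell is at most

$$
1+z\sum_{r\ge1}\min\{1,M(3/5)^r\}=O(\ln M),
$$

which gives the value of $\langle f\rangle$.

For imaginary $\gamma$, reflection gives $\omega_1=\omega_2$. For general $\gamma$ and $J=0$, the same holds after a gauge transformation that restores the phase of $\gamma$. Adding $T$ shifts each $\omega_i$ by at most $2|J|M$. ∎

In Ref. [9], the stability of an edge level is traced to its isolation from a continuum. For the particle numbers studied there, isolation is lost at $J/|\gamma|\approx0.1$–$0.2$. Our argument does not require isolation, and it applies at every fixed $J$ once $N$ is large.

Equation (12) also produces many more asymptotic scars, on rings as well as open chains. Fix $0<a<1$, and let $N\le4L$ be large and even. Divide the bosons into $Q=\lfloor N/(2\lceil N^a\rceil)\rfloor$ pairs of bulk droplets, with equal masses $M_i\ge N^a$ within each pair. They fit, because a cell and its buffer site occupy at most $M_i/5+2\le M_i/4$ sites. Giving opposite signs to the members of each pair yields a subspace of dimension $2^Q$, in which every normalized state obeys

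$$
\|H\psi\|\le Ne^{-N^a/125},\qquad\langle f\rangle=1-o(1). \tag{13}
$$

Finally, we consider bosons in the bulk. Reference [9] reports that one extra particle destroys its few-body two-edge states. At large $N$, a single edge mode tolerates a finite fraction of extra particles and needs no elaborate preparation.

**Theorem 4.** *On an open chain with $L\ge4$, put $M\ge0.98N$ bosons in the state $\chi_M^\pm$ on sites $1$ and $2$. Leave site $3$ empty, and put the remaining bosons in any state on the other sites. For large $N$ and every $|t|\le e^{N/50}$, the probability that $n_1\ge3N/5$ at time $t$ is $1-O(1/N)$, uniformly in $L$ and in the bulk state.*

The proof is in Appendix D.

## V. Discussion and Conclusion

The density-difference-dependent Hamiltonian remains scarred at arbitrarily large size. On commensurate rings, almost all eigenstates in an energy shell have the thermal fraction of empty sites, while the exact condensates do not. On open chains, the edge-mode scarring proposed in Ref. [9] survives for a time at least exponential in $N$, for every complex coupling. Chiral symmetry allows two droplet energies of order $N^2$ to cancel, which places these states in the infinite-temperature part of the spectrum.

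Some questions remain open. We have proved that the droplet states are exponentially accurate approximate eigenstates, not that they are close to individual exact eigenstates. The constants are not optimized, so the edge-mode bounds do not cover the small systems simulated in Ref. [9]. Theorem 4 treats one edge, and we have not proved its analogue for two edges coupled through an occupied bulk. The large-size lifetime of the charge density wave is also undetermined.

## Appendix A: Thermal Value of the Empty-Site Fraction

Take $M=\lfloor\sqrt{2|E|}\rfloor=O(\sqrt L)$. Put $\chi_M^\pm$ on sites $2$ and $3$, with the sign of $E$, and leave sites $1$ and $4$ empty. Put an arbitrary Fock state of $N'=N-M$ bosons on the other $L'=L-4$ sites. This gives $D'=\binom{N'+L'-1}{N'}$ orthonormal states $\psi$. Removing one boson or one site changes the dimension by a bounded factor, so $D'=De^{-O(\sqrt L)}$.

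Averaged over these Fock states, the $r$th factorial moment of a site occupation is

$$
r!\,\frac{N'(N'-1)\cdots(N'-r+1)}{L'(L'+1)\cdots(L'+r-1)}\le r!\,(N'/L')^r .
$$

Distinct hops lead to orthogonal states. By Eq. (3), the sum of the bonds not touching sites $2$ and $3$ therefore contributes a mean squared norm $O(L)$. Together with Eq. (5), this shows that the mean of $\|(H-E)\psi\|^2$ is $O(L^{3/2})$.

By Chebyshev's inequality, the mean weight of $\psi$ outside the shell is $O(L^{3/2-8/5})=o(1)$. The shell thus contains at least $D'/2$ eigenstates.

Among all $D$ Fock states, exactly $\binom Ls\binom{N-1}{N-s}$ have $s$ occupied sites. So $s$ is hypergeometric, with $N$ draws and mean $\bar s=NL/(N+L-1)$. Hoeffding's inequality for sampling without replacement [18] states that

$$
\Pr(|s-\bar s|\ge u)\le2e^{-2u^2/N}.
$$

Let $B$ project onto $|f-(1+\nu)^{-1}|>\varepsilon/2$. Since $f=1-s/L$, we have $\operatorname{Tr}B\le De^{-cL}$ for some $c>0$ and large $L$. An eigenstate violating Eq. (6) has $\langle B\rangle\ge\varepsilon/2$, so there are at most $2De^{-cL}/\varepsilon$ such states. Dividing by $D'/2$ proves Theorem 1. ∎

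## Appendix B: The Occupation Barrier

Let $P_n$ project onto $n_0=n$. Only bonds that avoid site $0$ preserve $n_0$, so Eq. (4) gives

$$
\|P_nH_\Lambda P_n\|\le(M-n)^2+2|J|M .
$$

Let $n\ge n_*$, and move one boson from site $0$ to a neighbor, which then holds $y\le n$ bosons. By Eq. (3), the amplitude has modulus at most

$$
\sqrt{ny}\,(n-y+|J|)\le\beta n^2+|J|M,\qquad\beta=\max_{0\le t\le1}t(1-t^2)=\frac2{3\sqrt3}.
$$

For each neighbor, this move maps distinct Fock states to distinct Fock states. Hence

$$
\|P_{n-1}H_\Lambda P_n\|\le\tau_n:=z(\beta n^2+|J|M).
$$

Put $p_n=\|P_n\Pi\|\le1$. Since $\Pi\le P$, we have $p_{n_*-1}=0$. On the range of $\Pi$, the inverse of $\hat H$ has norm at most $1/(\epsilon M^2)$. For $n\ge n_*$, it follows that

$$
\begin{aligned}
\epsilon M^2p_n&\le\|P_n\Pi\hat H\|=\|P_nH_\Lambda\Pi\|\\
&\le\big[(M-n)^2+2|J|M\big]p_n+\tau_{n+1}(p_{n-1}+p_{n+1}).
\end{aligned}
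$$

Now $13\beta/6<0.834$, and $g_z$ is increasing on $[3/5,1]$. The assumption $\epsilon>g_z(x)$ therefore gives, for large $M$,

$$
\tfrac{13}{6}\,p_n\le p_{n-1}+p_{n+1},\qquad n_*\le n\le xM .
$$

Since $\frac{13}6=\frac32+\frac23$, induction from $p_{n_*-1}=0$ yields $p_{n+1}\ge\frac32p_n$ throughout this range. Thus $p_{n_*}\le(2/3)^{(x-3/5)M-1}$.

Finally,

$$
(H_\Lambda-\hat H)\Pi=P_{n_*-1}H_\Lambda P_{n_*}\Pi ,
$$

and $\tau_{n_*}\le0.3M^2$ for large $M$. This proves Lemma 1. ∎

## Appendix C: Energy and Size of a Droplet

**Energy.** If all $M$ bosons occupy a normalized orbital $\phi$, then

$$
\langle V\rangle=2M(M-1)\sum_j\big(|\phi_{j+1}|^2-|\phi_j|^2\big)\operatorname{Re}(\gamma\phi_{j+1}^*\phi_j).
$$

On an interval, the phases can be chosen to make every term nonnegative.

- For $z=1$, weights $\cos^2\frac\pi8$ on site $0$ and $\sin^2\frac\pi8$ on its neighbor give $M(M-1)/2$.
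- For $z=2$, the three-site ansatz of Ref. [10], with weights $(0.1,0.8,0.1)$, gives $2.8\sqrt{0.08}\,M(M-1)>0.791M(M-1)$.

In both cases $n_0$ is binomial with mean at least $0.8M$, so applying $P$ changes the state by an exponentially small amount. Since $\|T_\Lambda\|\le2|J|M$, the variational principle gives the bounds on $\omega$.

**Binding energy.** Keep $\Lambda$ and $n_*$ fixed, and write $\lambda=|\Lambda|$. For $n_*\le m\le M$, let $\mathcal E_m$ be the largest eigenvalue of $\hat H$ on the $m$-boson states in the range of $P$. In particular, $\mathcal E_M=\omega$.

Let $O$ be a normal-ordered monomial with $p$ creation and $p$ annihilation operators. On $m$-boson states,

$$
\sum_{j\in\Lambda}a_jOa_j^\dagger=(m+\lambda+p)\,O+\sum_{j\in\Lambda}[a_j,[O,a_j^\dagger]].
$$

The last sum vanishes for the bare hopping. It also vanishes for $v_j$, because the two monomials displayed in Eq. (2) each give $2a_{j+1}^\dagger a_j$ and enter with opposite signs. We obtain the sum rule

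$$
\sum_{j\in\Lambda}a_jH_\Lambda a_j^\dagger=(m+\lambda+2)H_\Lambda-T_\Lambda .
$$

Take its expectation in a normalized eigenvector $\varphi$ belonging to $\mathcal E_m$. Each $a_j^\dagger\varphi$ lies in the range of $P$, and $\sum_j\|a_j^\dagger\varphi\|^2=m+\lambda$. Hence

$$
(m+\lambda)\mathcal E_{m+1}\ge(m+\lambda+2)\mathcal E_m-2|J|M .
$$

Equivalently, $(\mathcal E_m-|J|M)/[(m+\lambda)(m+\lambda+1)]$ is nondecreasing in $m$.

Put $R=M+\lambda=(1+z/10)M+O(1)$. For $0\le d\le M-n_*\le2M/5$ and large $M$, monotonicity gives

$$
\omega-\mathcal E_{M-d}\ge(\omega-|J|M)\frac{d\,(2R+1-d)}{R(R+1)}\ge0.741\,Md . \tag{C1}
$$

The last step uses $0.499\times1.8/1.21>0.742$ for $z=1$, and $0.79\times2/1.44>1$ for $z=2$.

**Spatial decay.** We work in the range of $P$, where $K_1\le2M/5$. For $2\le r\le\ell$, let $h$ be the bond between the sites at distances $r-1$ and $r$ on the chosen side. It commutes with $P$.

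The operator $G=\omega-\hat H+h$ commutes with $K_r$. In the sector $K_r=d$, the Hamiltonian $\hat H-h$ splits into an inner part and a tail. The inner part is at most $\mathcal E_{M-d}$, because extending its states by an empty tail gives admissible trial states on $\Lambda$. The tail is at most $d^2+2|J|d$, by Eq. (4). Equation (C1) therefore gives

$$
G\ge(0.741M-d-2|J|)\,d\ge0.34\,Md
$$

in this sector. Summing over sectors yields $\|G\Phi^+\|\ge0.34M\|K_r\Phi^+\|$.

On the other hand, $G\Phi^+=h\Phi^+$. The bond conserves its own boson number, which is at most $K_{r-1}\le2M/5$. Equation (4) then gives

$$
0.34M\,\|K_r\Phi^+\|\le\|h\Phi^+\|\le(M/5+|J|)\,\|K_{r-1}\Phi^+\| .
$$

For large $M$, this implies $\|K_r\Phi^+\|\le\frac35\|K_{r-1}\Phi^+\|$. Iterating from $\|K_1\Phi^+\|\le2M/5$ proves Eq. (11) for $\Phi^+$. The state $\Phi^-$ has the same occupation probabilities, which completes the proof of Lemma 2. ∎

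## Appendix D: Edge Mode with an Occupied Bulk

Apply Lemma 1 to all $N$ bosons on the whole chain, with site $1$ as the distinguished site. Take $x=0.65$ and $\epsilon=0.477$, which is allowed because $g_1(0.65)<0.475$. Duhamel's formula gives

$$
\|(e^{-iHt}-e^{-i\hat Ht})\Pi\|\le|t|\,N^2(2/3)^{N/20}. \tag{D1}
$$

Let $U$ be the isometry that sends a bulk state $\xi$ to $\chi_M^\pm\otimes|0\rangle_3\otimes\xi$, and put $A=\pm M^2/2+H_{[4,L]}$. By Eq. (4), every eigenvalue of $A$ has modulus at least

$$
\big(\tfrac12\,0.98^2-0.02^2\big)N^2-O(N)\ge0.479N^2 .
$$

Equations (3) and (5) give $\|HU-UA\|=O(N^{3/2})$. The same bound holds with $\hat H$ in place of $H$. Indeed, the two agree on states with $n_1>n_*$, and $n_1$ is binomial with mean above $0.83N$.

Put $X=(1-\Pi)U$. Since $\Pi$ commutes with $\hat H$,

$$
0.479N^2\|X\|\le\|XA\|\le\|\hat HX\|+O(N^{3/2})\le0.477N^2\|X\|+O(N^{3/2}).
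$$

Hence $\|X\|=O(N^{-1/2})$. The evolution under $\hat H$ preserves the range of $P$, so Eq. (D1) gives

$$
\|(1-P)e^{-iHt}U\|\le O(N^{-1/2})+|t|\,N^2(2/3)^{N/20}.
$$

The last term is exponentially small for $|t|\le e^{N/50}$, because $\ln(3/2)/20>1/50$. Squaring proves Theorem 4. ∎
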